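\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Almost minimizers for the thin obstacle problem]{A short proof of regularity for almost minimizers of the thin obstacle problem with variable coefficients}
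\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the four main theorems of Jeon, Petrosyan, and Smit Vega Garcia on almost minimizers for the thin obstacle problem with H\"older coefficients: the $C^{1,\beta}$ estimate, the monotonicity and gap of the frequency, the $C^{1,\gamma}$ regularity of the regular set, and the $C^{1,\log}$ structure of the singular set. From the theory of the thin obstacle problem we use only the $C^{1,1/2}$ estimate for exact solutions. Weiss-type monotonicity formulas and epiperimetric inequalities are replaced by a direct computation for the frequency and two elementary \L ojasiewicz inequalities. Regular and singular points are then treated by one argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{The thin obstacle problem with variable coefficients}
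Let $n\ge2$ and $\Pi=\R^{n-1}\times\{0\}$. Fix $0<\al<1$, $M\ge1$, and a symmetric matrix field $A=(a_{ij})$ on the unit ball $B_1\subset\R^n$ with
\[
M^{-1}I\le A(x)\le MI,\qquad \|A\|_{C^{0,\al}(B_1)}\le M.
\]
The \emph{thin obstacle} (or \emph{$A$-Signorini}) \emph{problem} is to minimize $\int\langle A\D U,\D U\rangle$ among functions that have given boundary values and are nonnegative on $B_1'=B_1\cap\Pi$. The \emph{coincidence set} is $\Lambda(U)=\{x\in B_1':U(x)=0\}$, and the \emph{free boundary} $\Gamma(U)$ is its boundary relative to $B_1'$.

For minimizers with $A\equiv I$, the optimal $C^{1,1/2}$ regularity was proved in \cite{AC04}. The regular part of the free boundary was analyzed in \cite{ACS08} and the singular part in \cite{GP09}. An approach through epiperimetric inequalities, modeled on \cite{Wei99}, was developed in \cite{GPS16,FS16,CSV20a}. See \cite{PSU12} for background.

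\subsection{Almost minimizers}
The following notion goes back to Anzellotti \cite{Anz83}. It is formulated on the ellipsoids $E_r(x_0)=x_0+A^{1/2}(x_0)B_r$.

\begin{definition}[Almost minimizers]
A function $U\in W^{1,2}(B_1)$ with $U\ge0$ on $B_1'$ is an \emph{almost minimizer} for the $A$-Signorini problem if
\[
\int_{E_r(x_0)}\langle A\D U,\D U\rangle\le(1+Mr^\al)\int_{E_r(x_0)}\langle A\D V,\D V\rangle
\]
whenever $0<r<1$, $E_r(x_0)\Subset B_1$, $V\in U+W^{1,2}_0(E_r(x_0))$, and $V\ge0$ on $E_r(x_0)\cap\Pi$.
\end{definition}

Their regularity theory is due to Jeon and Petrosyan \cite{JP21} when $A\equiv I$ and $U$ is even, and to Jeon, Petrosyan, and Smit Vega Garcia \cite{JPS24} in general. The proof in \cite{JPS24}, the only one we know of, takes many of its steps from \cite{JP21}, which in turn relies on the epiperimetric inequalities of \cite{GPS16,CSV20a}. Our purpose is to give a short proof that uses no result from any of these papers.

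\subsection{Main results}
Theorems~\ref{A}--\ref{D} below are the main theorems of \cite{JPS24}, under the same hypotheses. Besides textbook facts on Sobolev and harmonic functions, we use three results: the estimate of \cite{AC04} (Theorem~\ref{thm:AC}), Campanato's criterion, and Whitney's extension theorem of order one (Theorem~\ref{thm:Whitney}).

\begin{maintheorem}[$C^{1,\beta}$ regularity]\label{A}
Every almost minimizer $U$ belongs to $C^{1,\beta}_\loc(B_1^\pm\cup B_1')$ with $\beta=\al/(2n+4)$. For $K\Subset B_1^\pm\cup B_1'$,
\[
\|U\|_{C^{1,\beta}(K)}\le C(n,\al,M,K)\|U\|_{W^{1,2}(B_1)}.
\]
\end{maintheorem}

As in \cite{Anz83,JP21,JPS24}, we compare $U$ with exact solutions, and as in the last two papers we use two radii, one a power of the other. The simplification is that a single such comparison already gives the Campanato estimate. No decay estimate for the oscillation has to be iterated, and the position of the center plays no role.

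The remaining results need a symmetry assumption. For $x_0\in B_1'$ put
\[
P_{x_0}x=x-\frac{2x_n}{a_{nn}(x_0)}A(x_0)e_n,\qquad U^*_{x_0}(x)=\frac{U(x)+U(P_{x_0}x)}2 .
\]

\begin{definition}[Quasisymmetry]
The function $U$ is \emph{$A$-quasisymmetric} if, whenever $x_0\in B_1'$ and $E_r(x_0)\Subset B_1$,
\[
\int_{E_r(x_0)}\langle A(x_0)\D U,\D U\rangle\le M\int_{E_r(x_0)}\langle A(x_0)\D U^*_{x_0},\D U^*_{x_0}\rangle .
\]
\end{definition}

With $\mu_{x_0}(z)=|A^{-1/2}(x_0)z|/|A^{-1}(x_0)z|$, Almgren's frequency takes the form
\[
N^A(r,U^*_{x_0},x_0)=\frac{r\int_{E_r(x_0)}\langle A(x_0)\D U^*_{x_0},\D U^*_{x_0}\rangle}{\int_{\pa E_r(x_0)}(U^*_{x_0})^2\mu_{x_0}(x-x_0)}.
\]

\begin{maintheorem}[Monotonicity of the truncated frequency]\label{B}
Let $U$ be an $A$-quasisymmetric almost minimizer and $\ka_0\ge2$. There are $b,r_0>0$, depending only on $n,\al,M,\ka_0$, such that for $x_0\in B'_{1/2}\cap\Gamma(U)$ the function
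\[
r\mapsto\min\Bigl\{\frac{N^A(r,U^*_{x_0},x_0)}{1-br^\al},\ \ka_0\Bigr\}
\]
is nondecreasing on $(0,r_0)$. Its limit $\ka(x_0)$ as $r\to0$ exists at every $x_0\in\Gamma(U)$, and either $\ka(x_0)=3/2$ or $\ka(x_0)\ge2$.
\end{maintheorem}

Comparison with a homogeneous extension is an idea of Weiss. In \cite{JP21} it gives a family of monotonicity formulas, one for each degree, from which the monotonicity of the frequency is deduced. We take the degree to be the frequency itself, which gives the result at once.

Let $\Gamma_\ka(U)=\{x_0\in\Gamma(U):\ka(x_0)=\ka\}$. The \emph{regular set} is $\cR(U)=\Gamma_{3/2}(U)$.

\begin{maintheorem}[Regularity of the regular set]\label{C}
For $U$ as in Theorem~\ref{B}, the set $\cR(U)$ is relatively open in $\Gamma(U)$ and is an $(n-2)$-dimensional $C^{1,\gamma}$ manifold, where $\gamma=\gamma(n,\al,M)>0$.
\end{maintheorem}

A free boundary point is \emph{singular} if $\Lambda(U)$ has zero $H^{n-1}$-density there. When $\ka(x_0)<\ka_0$, this happens exactly if $\ka(x_0)$ is an even integer (Proposition~\ref{prop:sing}). For even $\ka<\ka_0$ we write $\Sigma_\ka(U)=\Gamma_\ka(U)$.

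\begin{maintheorem}[Structure of the singular set]\label{D}
For $U$ as in Theorem~\ref{B} and $\ka=2m<\ka_0$, $m\in\mathbb N$, the set $\Sigma_\ka(U)$ is covered by countably many $(n-2)$-dimensional manifolds of class $C^{1,\log}$.
\end{maintheorem}

For $n\ge3$ the tangent planes have modulus of continuity $C|\log r|^{-1/(n-2)}$. For $n=2$ the manifolds are points. We also prove the stratified form of this theorem given in \cite{JPS24}.

Three choices shorten the proofs of Theorems~\ref{C} and~\ref{D}.
\begin{enumerate}[label=$\circ$,leftmargin=*]
\item We bound the Weiss energy of an exact solution $h$ by a power of $\|\pa_\nu h-\ka h\|_{L^2(\pa B_1)}$ (Theorem~\ref{thm:Loj}). This takes only Green's formula and a few test functions. It also gives the frequency gap and the classification of blowups.
\item We prove decay for the frequency rather than for the Weiss energy. Growth, nondegeneracy, and uniqueness of blowups then follow from one integral estimate, with no bootstrap.
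\item We compare blowups at different points only on $\Pi$, where every $U^*_{x_0}$ equals $U$. The dependence of the reflections on $x_0$ never has to be estimated.
\end{enumerate}

Several ingredients come from earlier work. The decompositions in the proof of Theorem~\ref{thm:Loj}, and the correction by a polynomial that is positive on $\Pi\setminus\{0\}$, are adapted from the competitors of Colombo, Spolaor, and Velichkov \cite{CSV20a}. Their logarithmic exponent was improved by Savin and Yu \cite{SY23}, and we claim no novelty for ours. The passage from a \L ojasiewicz inequality to a rate of convergence is the method of \L ojasiewicz and Simon \cite{Sim83}. For the thin obstacle problem, see the constrained inequalities on the sphere in \cite{CSV20b} and the decay estimates in \cite{Shi20}. A dyadic scheme close to ours appears in \cite{CV26} for the one-phase problem. Decay of the frequency is used in a similar way for planar $Q$-valued functions in \cite{DS11}, and the use of Whitney's theorem follows \cite{GP09}.

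\subsubsection{Proofs of Theorems~\ref{A}--\ref{D}}
Theorem~\ref{A} follows from Theorem~\ref{thm:C1b}, and Theorem~\ref{B} from Theorem~\ref{thm:Alm} and Corollary~\ref{cor:gap}. Theorem~\ref{C} is proved in Section~\ref{sec:reg}. Theorem~\ref{D} is contained in Theorem~\ref{thm:sing}.

\subsection{Notation}
We write $y=(y',y_n)$, identify $\Pi$ with $\R^{n-1}$, and set $B_r^\pm=B_r\cap\{\pm y_n>0\}$ and $B_r'=B_r\cap\Pi$. Even and odd refer to the variable $y_n$. The limit of $\pa_{y_n}$ on $\Pi$ from above is $\pa_n^+$, and $\pa_\nu$ is the radial derivative. The positive and negative parts of $s$ are $s_\pm\ge0$.

\emph{The symbols $(\cdot,\cdot)$ and $\|\cdot\|$, without subscripts, denote the inner product and the norm of $L^2(\pa B_1)$.} Unless we say otherwise, positive constants $C,c$ depend only on $n,\al,M$, and on $\ka_0$ and $\ka$ once these are fixed.

\section{Coordinate transformations and replacements}

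In this section we freeze the coefficients and collect what we need about exact solutions.

For $x_0\in B_1$, let $\mfa=\mfa_{x_0}$ be the upper triangular matrix with positive diagonal such that $\mfa\mfa^T=A(x_0)$. It depends continuously on $x_0$, maps $\Pi$ onto $\Pi$, and satisfies $E_r(x_0)=x_0+\mfa B_r$. Put
\[
v(y)=U(x_0+\mfa y),\qquad |y|\le R(x_0):=\frac{1-|x_0|}{2\sqrt M}.
\]
In these coordinates the thin space is a hyperplane $\Pi_{x_0}$ parallel to $\Pi$, and $\Pi_{x_0}=\Pi$ if $x_0\in\Pi$. A \emph{competitor} for $v$ in $B_r$ is a function $w\in v+W^{1,2}_0(B_r)$ that is nonnegative on the thin space. On $E_r(x_0)$ the quadratic forms $A(x)$ and $A(x_0)$ agree up to a factor $1+Cr^\al$. Hence, for $r\le R(x_0)$ and every competitor $w$,
\begin{equation}\label{eq:am}
\int_{B_r}|\D v|^2-\int_{B_r}|\D w|^2\le Cr^\al\int_{B_r}|\D v|^2 .
\end{equation}

By a \emph{solution} we mean a function that is nonnegative on the thin space and minimizes the Dirichlet integral among its competitors. Solutions are superharmonic. The \emph{replacement} of $v$ in $B_r$ is the unique competitor $h$ that is a solution. It satisfies $\int_{B_r}\langle\D h,\D(v-h)\rangle\ge0$, so
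\begin{equation}\label{eq:repl}
\int_{B_r}|\D(v-h)|^2\le\int_{B_r}|\D v|^2-\int_{B_r}|\D h|^2\le Cr^\al\int_{B_r}|\D v|^2 .
\end{equation}

\begin{theorem}[\cite{AC04}; see also {\cite[Chapter 9]{PSU12}}]\label{thm:AC}
An even solution $h$ in $B_1$ with thin space $\Pi$ belongs to $C^{1,1/2}_\loc(B_1^\pm\cup B_1')$, and
\[
\|h\|_{C^{1,1/2}(B^\pm_{1/2})}\le C(n)\|h\|_{L^2(B_1)}.
\]
\end{theorem}

In particular, even solutions are characterized by the classical conditions
\begin{equation}\label{eq:Sig}
\Delta h=0\ \text{ in }B_1^+,\qquad h\ge0,\quad \pa_n^+h\le0,\quad h\,\pa_n^+h=0\ \text{ on }B_1'.
\end{equation}

\begin{lemma}\label{lem:AC}
Let $h$ be a solution in $B_1$, not necessarily even, whose thin space is any hyperplane $\Pi'$. On each component $\Omega$ of $B_{1/2}\setminus\Pi'$,
\[
\|\D h\|_{C^{0,1/2}(\Omega)}\le C(n)\|\D h\|_{L^2(B_1)}.
\]
\end{lemma}

\begin{proof}
Away from $\Pi'$ the function $h$ is harmonic. By covering and scaling, it therefore suffices to take $\Pi'=\Pi$ and prove the bound in $B^\pm_{1/4}$. The odd part of $h$ is harmonic, its even part is a solution, and their energies add up to that of $h$. So we may assume that $h$ is even.

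If $h>0$ on $B'_{1/2}$, then $h$ is harmonic in $B_{1/2}$ and we are done. Otherwise $h(z)=0$ for some $z\in B'_{1/2}$. The mean of $h$ over $B_{1/2}(z)$ is then nonpositive, while its mean over $B_1'$ is nonnegative. By the Poincar\'e and trace inequalities, both means are within $C\|\D h\|_{L^2(B_1)}$ of the mean over $B_1$. Thus $\|h\|_{L^2(B_1)}\le C\|\D h\|_{L^2(B_1)}$, and Theorem~\ref{thm:AC} applies.
\end{proof}

\section{$C^{1,\beta}$ regularity of almost minimizers}

No symmetry is assumed in this section.

\begin{theorem}\label{thm:C1b}
Let $U$ be an almost minimizer, $\beta=\al/(2n+4)$, and $0<t<1$. Then
\[
\|\D U\|_{C^{0,\beta}(B_t^\pm)}\le C(n,\al,M,t)\|\D U\|_{L^2(B_1)}.
\]
\end{theorem}

\begin{proof}
Normalize $\|\D U\|_{L^2(B_1)}=1$. Fix $x_0\in B_t$ and put $\Phi(r)=r^{-n}\int_{B_r}|\D v|^2$. Let $h$ be the replacement of $v$ in $B_r$, let $\rho\le r/2$, and let $\Omega$ be a component of $B_\rho\setminus\Pi_{x_0}$. By Lemma~\ref{lem:AC}, on $\Omega$ we have $|\D h|^2\le C\Phi(r)$ and $(\operatorname{osc}\D h)^2\le C(\rho/r)\Phi(r)$. Together with \eqref{eq:repl}, this gives
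\begin{align}
\Phi(\rho)&\le C_0\bigl[1+r^\al(r/\rho)^n\bigr]\Phi(r),\label{eq:Mor}\\
\inf_{\xi\in\R^n}\rho^{-n}\int_\Omega|\D v-\xi|^2&\le C_0\bigl[\rho/r+r^\al(r/\rho)^n\bigr]\Phi(r).\label{eq:Cam}
\end{align}

Let $\e=\frac\al{n+1+\al}-\frac\al{n+2}>0$, and choose $\tau\le1/2$ with $2C_0\le\tau^{-\e}$. If $r\le(1-t)/(2\sqrt M)$ and $r^\al\le\tau^n$, then \eqref{eq:Mor} gives $\Phi(\tau r)\le\tau^{-\e}\Phi(r)$. Hence $\Phi(r)\le Cr^{-\e}$ for such $r$.

For small $\rho$, take $r=\rho^{(n+1)/(n+1+\al)}$ in \eqref{eq:Cam}. Both terms in the bracket equal $\rho^{\al/(n+1+\al)}$, and $\Phi(r)\le C\rho^{-\e}$. So the left side is at most $C\rho^{2\beta}$. Since $B_{\rho/\sqrt M}(x_0)\subset E_\rho(x_0)$, we obtain
\[
\inf_{\xi\in\R^n}\int_{B_\rho(x_0)\cap B_t^\pm}|\D U-\xi|^2\le C\rho^{n+2\beta}
\]
for all $x_0\in B_t^\pm$ and all $\rho\le\rho_0(n,\al,M,t)$. Campanato's criterion \cite[Chapter 2]{Giu03} states that this bound, together with the $L^2$ norm, controls $\|\D U\|_{C^{0,\beta}(B_t^\pm)}$.
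\end{proof}

\begin{lemma}[Complementarity]\label{lem:comp}
If $x_0\in B_1'$ and either $U(x_0)>0$ or $x_0\in\Gamma(U)$, then the two one-sided gradients of $U$ agree at $x_0$.
\end{lemma}

\begin{proof}
By continuity we may assume $U(x_0)>0$. As $r\to0$, the functions $(v(r\,\cdot)-v(0))/r$ converge in $W^{1,2}(B_1)$ to a function $L$ that is linear on each side of $\Pi$. If $\varphi\in C_c^\infty(B_1)$ and $r$ is small, then $v+r\varphi(\cdot/r)$ is a competitor in $B_r$. Dividing \eqref{eq:am} by $r^n$ and letting $r\to0$ gives $\int_{B_1}|\D L|^2\le\int_{B_1}|\D(L+\varphi)|^2$. So $L$ is harmonic, and hence linear.
\end{proof}

\section{Almgren-type monotonicity formula}

From now on $U$ is an $A$-quasisymmetric almost minimizer, $\ka_0\ge2$ is fixed, and $x_0\in\Gamma(U)$. Let $u$ be the even part of $v$. Since $A(x_0)e_n=\mfa_{nn}\mfa e_n$ and $a_{nn}(x_0)=\mfa_{nn}^2$, we have $P_{x_0}\mfa y=\mfa(y',-y_n)$. Thus $u(y)=U^*_{x_0}(x_0+\mfa y)$, and quasisymmetry reads $\int_{B_r}|\D v|^2\le M\int_{B_r}|\D u|^2$.

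If $w$ is an even competitor for $u$, then $w+(v-u)$ is a competitor for $v$. Even and odd functions are orthogonal for the Dirichlet integral, so \eqref{eq:am} gives
\begin{equation}\label{eq:amu}
\int_{B_r}|\D u|^2-\int_{B_r}|\D w|^2\le M_1r^\al\int_{B_r}|\D u|^2,\qquad M_1=M_1(n,\al,M)\ge1 .
\end{equation}
The replacement of $u$ is even by uniqueness, so \eqref{eq:repl} also holds for $u$.

Let $b=M_1(n+2\ka_0)/\al$ and define $r_1$ by $br_1^\al=1/2$. For $0<r\le\min\{r_1,R(x_0)\}$ set
\[
H(r)=\|u(r\,\cdot)\|,\qquad u_r=\frac{u(r\,\cdot)}{H(r)},\qquad N(r)=\int_{B_1}|\D u_r|^2 .
\]
Since $x_0\in\Gamma(U)$, the function $u$ is not constant in $B_r$. If $H(r)$ were zero, $w=0$ would violate \eqref{eq:amu}. Hence $H$ and $N$ are positive, and they are $C^1$ by Theorem~\ref{thm:C1b}. Because $1/\mu_{x_0}(z)$ is the length of the gradient of $z\mapsto|\mfa^{-1}z|$, the coarea formula shows that $N(r)=N^A(r,U^*_{x_0},x_0)$. We write $H_{x_0}$ and $N_{x_0}$ when the center matters.

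\begin{theorem}[Almgren-type monotonicity formula]\label{thm:Alm}
For $0<r\le\min\{r_1,R(x_0)\}$,
\begin{equation}\label{eq:N'}
rN'\ge\|\pa_\nu u_r-Nu_r\|^2-M_1r^\al N(n-2+2N),
\end{equation}
and $\widehat N(r):=\min\{N(r)/(1-br^\al),\ka_0\}$ is nondecreasing.
\end{theorem}

\begin{proof}
Let $\D_\tau$ denote the gradient along $\pa B_1$. Differentiating $N=r^{2-n}H^{-2}\int_{B_r}|\D u|^2$, we get
\[
rN'=(2-n)N+\|\D_\tau u_r\|^2+\|\pa_\nu u_r\|^2-2N(u_r,\pa_\nu u_r).
\]
The function $|y|^{N}u_r(y/|y|)$, with $N=N(r)$, is an even competitor for $u_r$ in $B_1$. Computing its energy and using \eqref{eq:amu}, we find
\[
\frac{N^2+\|\D_\tau u_r\|^2}{n-2+2N}\ge(1-M_1r^\al)N .
\]
Insert the resulting lower bound for $\|\D_\tau u_r\|^2$ in the formula for $rN'$. As $\|u_r\|=1$, this gives \eqref{eq:N'}.

Where $\widehat N<\ka_0$ we have $N<\ka_0$, and so
\[
r(\log\widehat N)'\ge-M_1(n+2\ka_0)r^\al+\al br^\al=0 .
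\]
Since $\widehat N$ is locally Lipschitz and at most $\ka_0$, it is nondecreasing.
\end{proof}

This proves the monotonicity in Theorem~\ref{B}, with $r_0=\min\{r_1,1/(4\sqrt M)\}$, and the existence of $\ka(x_0)=\widehat N(0+)$. For $\ka<\ka_0$ we have $\Gamma_\ka(U)=\{x_0:N_{x_0}(0+)=\ka\}$, so this set does not depend on $\ka_0$.

\section{\L ojasiewicz inequalities}

This section concerns exact solutions only. Given $\ka$, the Weiss energy $\cW(w)=\cW(w,w)$ is the quadratic form associated with
\[
\cW(w_1,w_2)=\int_{B_1}\langle\D w_1,\D w_2\rangle-\ka\,(w_1,w_2).
\]
Let $\cQ_{3/2}$ be the family of $3/2$-homogeneous solutions
\[
q_\xi(y)=\Re\bigl(\langle\xi,y'\rangle+i|\xi||y_n|\bigr)^{3/2},\qquad\xi\in\R^{n-1}.
\]
Let $\cQ_{2m}$ be the family of even, $2m$-homogeneous harmonic polynomials that are nonnegative on $\Pi$. Every polynomial $p$ on $\Pi$ has exactly one even harmonic extension, namely $\sum_j(-1)^jy_n^{2j}\Delta^jp/(2j)!$.

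\begin{theorem}\label{thm:Loj}
Let $h$ be an even solution in a neighborhood of $\overline{B_1}$, and put $g=\pa_\nu h-\ka h$ on $\pa B_1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item If $\ka=3/2$, then $\cW(h)\le2\|g\|^2$.
\item If $\ka=2m$ and $\|h\|\le L$, then $\cW(h)\le C(n,m,L)\|g\|^{1+2/n}$.
\end{enumerate}
In both cases, if $g=0$, then $h$ coincides in $B_1$ with an element of $\cQ_\ka$.
\end{theorem}

The proof uses three facts. First, Green's formula gives $\cW(h,w)=(g,w)-2\int_{B_1'}w\,\pa_n^+h$ for $w\in W^{1,2}(B_1)$. Hence, by \eqref{eq:Sig},
\begin{equation}\label{eq:VI}
\begin{aligned}
\cW(h,w)&\ge(g,w)&&\text{if $w\ge0$ on $B_1'$},\\
\cW(h,w)&=(g,w)&&\text{if $w=h$, or if $w=0$ on $B_1'$}.
\end{aligned}
\end{equation}
Second, if $Y$ is a homogeneous harmonic polynomial of degree $k$, then
\begin{equation}\label{eq:Y}
\cW(Y,w)=(k-\ka)(Y,w).
\end{equation}
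Third, if the trace of $\phi$ on $\pa B_1$ is orthogonal to all harmonic polynomials of degree less than $k$, then Dirichlet's principle gives
\begin{equation}\label{eq:high}
\int_{B_1}|\D\phi|^2\ge k\|\phi\|^2 .
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
By symmetry and scaling, the projection of $q_\xi$ onto the linear functions in $L^2(\pa B_1)$ is $c_n|\xi|^{1/2}\langle\xi,y'\rangle$. Here $c_n>0$, because $\int_0^\pi\cos(3t/2)\cos t\,dt>0$. Since $h$ is even, we can therefore write
\[
h=q+a\psi+\phi,\qquad q\in\cQ_{3/2},\quad a\in\R,\quad\psi=|y_n|,
\]
with $\phi$ orthogonal on $\pa B_1$ to all affine functions.

By \eqref{eq:VI}, applied to $h$ and to $q$, we have
\[
\cW(h,h-q)\le(g,h-q),\qquad\cW(q)=0,\qquad\cW(h-q,\psi)=(g,\psi).
\]
The first two relations give
\[
\cW(h)+\cW(h-q)=2\cW(h,h-q)\le2a(g,\psi)+2(g,\phi).
\]
The third, together with $\cW(\psi)=-|B_1|/2$, gives
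\[
\cW(h-q)=\cW(\phi)+2a(g,\psi)+\tfrac12a^2|B_1| .
\]
Therefore
\begin{equation}\label{eq:32}
\cW(h)+\cW(\phi)+\tfrac12a^2|B_1|\le2(g,\phi).
\end{equation}
By \eqref{eq:high}, $\cW(\phi)\ge\frac14\int_{B_1}|\D\phi|^2\ge\frac12\|\phi\|^2$. Hence
\[
\cW(h)\le2\|g\|\|\phi\|-\tfrac12\|\phi\|^2\le2\|g\|^2.
\]
If $g=0$, then $\cW(h)=(g,h)=0$, and \eqref{eq:32} forces $a=0$ and $\phi=0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $h=l+q+\phi$, where $l$ is a harmonic polynomial of degree less than $\ka$, $q$ is a $\ka$-homogeneous harmonic polynomial, and $\phi$ is orthogonal on $\pa B_1$ to all harmonic polynomials of degree at most $\ka$. By \eqref{eq:Y} and \eqref{eq:high},
\begin{equation}\label{eq:split}
\begin{gathered}
\cW(h)=\cW(l)+\cW(\phi),\qquad \|\D\phi\|^2_{L^2(B_1)}\le(\ka+1)\cW(\phi),\\
-\ka\|l\|^2\le\cW(l)=\cW(h,l)\le-\|l\|^2 .
\end{gathered}
\end{equation}
Let $q_0\in\cQ_{2m}$ be equal to $|y'|^{2m}$ on $\Pi$. By \eqref{eq:Y}, $\cW(h,q_0)=\cW(h,q)=0$.

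\medskip\noindent\emph{Step 1.} We claim that $X:=\|l\|+\|\D\phi\|_{L^2(B_1)}$ satisfies
\begin{equation}\label{eq:X}
X^2\le C\bigl(\cW(h)_++\|g\|^2\bigr).
\end{equation}
Let $\e>0$. A point has zero capacity, so there is a nonnegative $\eta\in C_c^\infty(B_1)$, equal to $1$ near the origin, with $\|\D\eta\|_{L^2(B_1)}\le\e$. Choose $C_\e$ so that $\eta+C_\e q_0\ge1$ on $B_1'$. Since $\sup_{B_1}|l|\le C_1\|l\|$ with $C_1=C_1(n,m)$, the function
\[
w=l+C_1\|l\|(\eta+C_\e q_0)
\]
is nonnegative on $B_1'$. As $l+q$ is harmonic, $\cW(h,\eta)=\int_{B_1}\langle\D\phi,\D\eta\rangle$. Thus \eqref{eq:VI} and \eqref{eq:split} give
\[
-\|l\|^2+C_1\e\|l\|\,\|\D\phi\|_{L^2(B_1)}\ge\cW(h,w)\ge(g,w)\ge-C_\e'\|g\|\,\|l\| ,
\]
that is, $\|l\|\le C_1\e\|\D\phi\|_{L^2(B_1)}+C_\e'\|g\|$. By \eqref{eq:split} we also have
\[
\|\D\phi\|^2_{L^2(B_1)}\le(\ka+1)\bigl(\cW(h)+\ka\|l\|^2\bigr).
\]
For $\e=\e(n,m)$ small, these two inequalities imply \eqref{eq:X}. In particular, if $g=0$, then $\cW(h)=(g,h)=0$, so $X=0$ and $h=q\in\cQ_{2m}$.

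\medskip\noindent\emph{Step 2.} Let $s=\max_{\pa B_1'}q_-$. We claim that
\begin{equation}\label{eq:s}
s\le CX^{4/(n+2)} .
\end{equation}
On $B_1'$ we have $h\ge0$, so $q_-\le|l|+|\phi|$. The trace inequality and the homogeneity of $q$ give $\|q_-\|_{L^2(\pa B_1')}\le CX$. For $n=2$ this is \eqref{eq:s}. Let $n\ge3$ and $s>0$. Since $\|q\|\le L$, the restriction of $q$ to the sphere $\pa B_1'$ is bounded in $C^2$, and its gradient vanishes at a minimum point. So $q\le-s/2$ on a cap of radius $c\sqrt s$. Hence $s^{2+(n-2)/2}\le CX^2$, which is \eqref{eq:s}.

\medskip\noindent\emph{Step 3.} The polynomial $q+sq_0$ is nonnegative on $\Pi$, so \eqref{eq:VI} gives $(g,q+sq_0)\le0$. Therefore
\begin{equation}\label{eq:2m}
\cW(h)=(g,h)\le(g,l+\phi-sq_0)\le C\|g\|(X+s).
\end{equation}
If $\|g\|\ge1$, then (ii) follows from $\cW(h)\le L\|g\|$. If $\|g\|<1$ and $\cW(h)\le\|g\|^2$, it is immediate. In the remaining case $\|g\|^2<\cW(h)\le L$, and \eqref{eq:X} gives $X^2\le C\cW(h)\le C$. Then \eqref{eq:s} and \eqref{eq:2m} yield $\cW(h)\le C\|g\|\cW(h)^{2/(n+2)}$, which is (ii).
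\end{proof}

\section{Almgren rescalings and blowups}\label{sec:blow}

We return to almost minimizers. In this section $\ka=\ka(x_0)<\ka_0$, and the radius $\rho\le\min\{r_1,R(x_0)\}$ is such that $\widehat N(\rho)<\ka_0$. We consider $0<r\le\rho$, so that $N(r)<\ka_0$. Define the excess and its dyadic increment by
\[
\cE(r)=N(r)-\ka+b_1r^{\al/2},\qquad\cD(r)=\cE(r)-\cE(r/2).
\]
By \eqref{eq:N'}, we can fix $b_1=b_1(n,\al,M,\ka_0)$ so large that
\[
r\cE'(r)\ge\|\pa_\nu u_r-N(r)u_r\|^2+r^{\al/2}.
\]
Since $\cE(0+)=0$, the excess is positive and increasing, and
\begin{equation}\label{eq:ED}
cr^{\al/2}\le\cD(r)\le\cE(r)\le C,\qquad|N(r)-\ka|\le C\cE(r).
\end{equation}
Let $Zw=\langle y,\D w\rangle-\ka w$, and let $g_r$ be the restriction of $Zu_r$ to $\pa B_1$. Then $\|g_r\|^2\le2r\cE'(r)+C\cE(r)^2$, so
\begin{equation}\label{eq:G}
G(r):=\Bigl(\int_{r/2}^r\|g_s\|^2\frac{ds}s\Bigr)^{1/2}\le C\bigl(\cD(r)^{1/2}+\cE(r)\bigr).
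\end{equation}
In particular, $G$ is bounded and $G(0+)=0$.

The homogeneous rescalings $f_r=r^{-\ka}u(r\,\cdot)$ satisfy $\|f_r\|=r^{-\ka}H(r)$ and
\begin{equation}\label{eq:f}
r\pa_rf_r=\|f_r\|\,g_r\ \text{ on }\pa B_1,\qquad\text{hence}\qquad\Bigl|r\frac d{dr}\log\|f_r\|\Bigr|\le\|g_r\| .
\end{equation}
Thus $\log\|f_s\|$ oscillates by at most $G(r)$ for $s\in[r/2,r]$. It follows that
\begin{equation}\label{eq:H}
C^{-1}\le\frac{H(s)}{H(r)}\le C\quad\text{for }\frac r2\le s\le r,\qquad\lim_{r\to0}\frac{\log H(r)}{\log r}=\ka .
\end{equation}
Since $(Zu_r)(ty)=\frac{H(tr)}{H(r)}g_{tr}(y)$ for $|y|=1$, we obtain
\begin{equation}\label{eq:Z}
\|Zu_r\|_{L^2(B_1\setminus B_{1/2})}\le CG(r).
\end{equation}
In the same way, $Zu_r\to0$ in $L^2(B_1\setminus B_\e)$ for every $\e>0$. Finally, if $h_r$ is the replacement of $u_r$ in $B_1$, then \eqref{eq:repl} for $u$ gives
\begin{equation}\label{eq:hr}
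\|u_r-h_r\|_{W^{1,2}(B_1)}\le Cr^{\al/2}.
\end{equation}

\begin{proposition}[Existence of blowups]\label{prop:blow}
Every sequence $r\to0$ has a subsequence along which $u_r$ converges, in $C^1_\loc(B_1^\pm\cup B_1')$ and in $L^2(\pa B_1)$, to an even $\ka$-homogeneous solution $q$ in $\R^n$ with $\|q\|=1$.
\end{proposition}

\begin{proof}
The ellipsoids $E_s(x)$ transform naturally under affine maps. Hence $v(r\,\cdot)/H(r)$ is an almost minimizer in $B_1$ for the matrix $\mfa^{-1}A(x_0+r\mfa y)\mfa^{-T}$, with $M$ replaced by a constant independent of $r$. It vanishes at the origin, and by quasisymmetry its energy is at most $M\ka_0$. By Theorem~\ref{thm:C1b}, its even part $u_r$ is bounded in $C^{1,\beta}_\loc(B_1^\pm\cup B_1')$. It is also bounded in $W^{1,2}(B_1)$. This gives a limit $q$ in the stated senses, with $\|q\|=1$.

Since $Zq=0$, the limit is $\ka$-homogeneous. By \eqref{eq:hr} and Theorem~\ref{thm:AC}, also $h_r\to q$ in $C^1_\loc(B_1^\pm\cup B_1')$. So $q$ satisfies \eqref{eq:Sig}, and it extends to $\R^n$ by homogeneity.
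\end{proof}

\begin{corollary}[Frequency gap]\label{cor:gap}
For every $x_0\in\Gamma(U)$, either $\ka(x_0)=3/2$ or $\ka(x_0)\ge2$.
\end{corollary}

\begin{proof}
We may assume $\ka=\ka(x_0)<\ka_0$. The restriction of $u$ to $\Pi$ has a minimum at the origin, and $\pa_n^+u(0)=0$ by Lemma~\ref{lem:comp}. Hence $H(r)=O(r^{1+\beta})$, and \eqref{eq:H} gives $\ka>1$. If $q$ is a blowup, then $\D q$ is nonzero, homogeneous of degree $\ka-1>0$, and of class $C^{0,1/2}$ in $B_{1/2}^+$. So $\ka\ge3/2$.

Now apply Theorem~\ref{thm:Loj}(i) to $q$. Here $g=(\ka-\frac32)q$ and $\cW(q)=(g,q)=\ka-\frac32$. Thus $\ka-\frac32\le2(\ka-\frac32)^2$, which excludes $\frac32<\ka<2$.
\end{proof}

\begin{proposition}[Characterization of singular points]\label{prop:sing}
Let $\ka=\ka(x_0)<\ka_0$. Then $x_0$ is singular if and only if $\ka$ is an even integer.
\end{proposition}

\begin{proof}
The point $x_0$ is singular exactly when $H^{n-1}(\{u_r=0\}\cap B_1')\to0$. Suppose this holds. By Lemma~\ref{lem:comp}, $\pa_n^+u_r=0$ at the points of $B_1'$ where $u_r>0$. So any blowup $q$ has $\pa_n^+q=0$ on $\Pi$, and is therefore a harmonic polynomial of degree $\ka$. Its restriction to $\Pi$ is nonzero and nonnegative, so $\ka$ is even.

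Conversely, if $\ka$ is even, every blowup lies in $\cQ_\ka\setminus\{0\}$ by Theorem~\ref{thm:Loj}, and so is positive almost everywhere on $\Pi$. By locally uniform convergence, $H^{n-1}(\{u_r=0\}\cap B_1')\to0$.
\end{proof}

\section{Growth estimates and uniqueness of blowups}

We now treat regular and singular points together. Fix $\ka<\ka_0$ with $\ka=3/2$ or $\ka=2m$. Put $\theta=1$ in the first case and $\theta=2/n$ in the second, so that the exponent in Theorem~\ref{thm:Loj} is $1+\theta$. For $0<r\le1$ let
\[
\sigma(r)=\begin{cases}r^\delta&\text{if }\theta=1,\\(1+|\log r|)^{-1/(n-2)}&\text{if }\theta<1,\end{cases}
\]
and let $\sigma(r)=1$ for $r>1$. The small constants $\delta$ and $\e_0$ are chosen in the next proof and depend only on $n,\al,M,\ka_0,\ka$. We require from the start that $\e_0\le r_1$ and
\begin{equation}\label{eq:e0}
\ka+\e_0<(1-b\e_0^\al)\ka_0 .
\end{equation}
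For $0<\rho\le\e_0$ define
\[
F_\rho=\{x_0\in\Gamma_\ka(U):R(x_0)\ge\rho,\ N_{x_0}(\rho)\le\ka+\e_0\}.
\]
Each point of $\Gamma_\ka(U)$ lies in $F_\rho$ for all small $\rho$. If $x_0\in F_\rho$, then $\widehat N(\rho)<\ka_0$ by \eqref{eq:e0}, so Section~\ref{sec:blow} applies.

\begin{lemma}\label{lem:length}
If $x_0\in F_\rho$ and $0<r\le\rho$, then
\[
\int_0^r\|g_s\|\frac{ds}s\le C\sigma(r/\rho)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We first prove that
\begin{equation}\label{eq:key}
\cE(r)\le C\cD(r)^{(1+\theta)/2}.
\end{equation}
By \eqref{eq:Z} and \eqref{eq:hr}, there is $t\in(1/2,1)$ with $\|(Zh_r)(t\,\cdot)\|\le C(G(r)+r^{\al/2})$. Apply Theorem~\ref{thm:Loj} to $h_r(t\,\cdot)$. The functions $h_r(t\,\cdot)$ and $u_r(t\,\cdot)$ are bounded in $W^{1,2}(B_1)$ and differ there by at most $Cr^{\al/2}$. Hence
\[
\frac{H(tr)^2}{H(r)^2}\bigl(N(tr)-\ka\bigr)=\cW\bigl(u_r(t\,\cdot)\bigr)\le C\bigl(G(r)^{1+\theta}+r^{\al/2}\bigr).
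\]
By \eqref{eq:H}, the same upper bound holds for $\cE(tr)$, and so for $\cE(r/2)$. Adding $\cD(r)$ and using \eqref{eq:ED} and \eqref{eq:G}, we get
\[
\cE(r)\le C\cD(r)^{(1+\theta)/2}+C\cE(r)^{1+\theta},
\]
with $C$ independent of $\e_0$. Since $\cE(r)\le\cE(\rho)\le\e_0+b_1\e_0^{\al/2}$, we can fix $\e_0$ so small that $\cE\le1$ and the last term is absorbed. This proves \eqref{eq:key}. In particular, $G(r)\le C\cD(r)^{1/2}$ by \eqref{eq:G}.

\medskip\noindent\emph{Step 2.} Write $\cE_k=\cE(2^{-k}\rho)$ and $\cD_k=\cE_k-\cE_{k+1}$. By Step 1,
\[
\cD_k\ge c\,\cE_k^{2/(1+\theta)},\qquad\int_0^{2^{-k}\rho}\|g_s\|\frac{ds}s\le C\sum_{j\ge k}\cD_j^{1/2}.
\]
If $\theta=1$, then $\cD_k\le\cE_k\le(1-c)^k$, and the lemma follows for a small $\delta\in(0,1)$.

If $\theta<1$, put $\lambda=\frac{1-\theta}{1+\theta}$ and $a=\frac\theta{1+\theta}$. By the convexity of $t^{-\lambda}$ and the concavity of $t^a$,
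\[
\cE_{k+1}^{-\lambda}-\cE_k^{-\lambda}\ge\lambda\,\cE_k^{-2/(1+\theta)}\cD_k\ge c,\qquad
\cE_k^a-\cE_{k+1}^a\ge a\,\cE_k^{-1/(1+\theta)}\cD_k\ge c\,\cD_k^{1/2}.
\]
Summing both inequalities gives
\[
\sum_{j\ge k}\cD_j^{1/2}\le C\cE_k^a\le C(k+1)^{-a/\lambda}.
\]
Since $a/\lambda=2/(n-2)$, the lemma follows.
\end{proof}

In the rest of the paper, constants $C,c$ may also depend on $U$ and $\rho$, but not on the points of $F_\rho$.

\begin{theorem}[Uniqueness and continuity of blowups]\label{thm:exp}
For $x_0\in F_\rho$, the rescalings $f_r$ converge in $L^2(B_1)$ to some $q\in\cQ_\ka$. The restriction $p_{x_0}$ of $q\circ\mfa_{x_0}^{-1}$ to $\Pi$ satisfies
\begin{gather}
C^{-1}\le\|p_{x_0}\|_{L^2(B_1')}\le C,\label{eq:nondeg}\\
\|r^{-\ka}U(x_0+r\,\cdot)-p_{x_0}\|_{L^2(B_1')}\le C\sigma(r),\qquad0<r\le\rho/\sqrt M.\label{eq:exp}
\end{gather}
Moreover, for distinct $x,\bar x\in F_\rho$ and $z=(\bar x-x)/|\bar x-x|$,
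\begin{equation}\label{eq:two}
\|p_x(\cdot+z)-p_{\bar x}\|_{L^2(B_1')}\le C\sigma(|\bar x-x|).
\end{equation}
\end{theorem}

\begin{proof}
The function $x\mapsto H_x(\rho)$ is positive and continuous on the compact set $\{x\in\Gamma(U):R(x)\ge\rho\}$. So Lemma~\ref{lem:length} and the second part of \eqref{eq:f} give
\[
C^{-1}\le\|f_r\|\le C,\qquad0<r\le\rho .
\]
The first part of \eqref{eq:f} then shows that $f_r$ has a limit $q$ in $L^2(\pa B_1)$, with $\|f_r-q\|\le C\sigma(r)^2$. Extend $q$ homogeneously with degree $\ka$. Then $q/\|q\|$ is a blowup, so $q\in\cQ_\ka$ by Proposition~\ref{prop:blow} and Theorem~\ref{thm:Loj}. On $\cQ_\ka$ the norms of $L^2(\pa B_1)$ and $L^2(B_1')$ are comparable, which proves \eqref{eq:nondeg}.

Since $(f_r-q)(ty)=t^\ka(f_{tr}-q)(y)$, integration in $t$ gives $\|f_r-q\|_{L^2(B_1)}\le C\sigma(r)^2$. Also $f_r=\|f_r\|u_r$ and $q$ are bounded in $W^{1,2}(B_1)$. The trace inequality
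\[
\|w\|^2_{L^2(B_1')}\le C\|w\|_{L^2(B_1)}\|w\|_{W^{1,2}(B_1)}
\]
gives $\|f_r-q\|_{L^2(B_1')}\le C\sigma(r)$. As $u(y)=U(x_0+\mfa y)$ on $\Pi$, this is \eqref{eq:exp} after a change of variables.

For \eqref{eq:two}, let $r=|\bar x-x|$. By \eqref{eq:nondeg} we may assume $2r\le\rho/\sqrt M$. Apply \eqref{eq:exp} at $\bar x$ with radius $r$, and at $x$ with radius $2r$. It shows that both $p_{\bar x}$ and $p_x(\cdot+z)$ are within $C\sigma(r)$ of $r^{-\ka}U(\bar x+r\,\cdot)$ in $L^2(B_1')$.
\end{proof}

We will combine \eqref{eq:two} with the following case of Whitney's theorem. It applies to our modulus $\sigma$ because $\sigma(r)/r$ is nonincreasing.

\begin{theorem}[Whitney, Glaeser; see \cite{Gla58} and {\cite[Chapter VI]{Ste70}}]\label{thm:Whitney}
Let $F\subset\R^{n-1}$ be bounded. Suppose that the vectors $\xi_x\in\R^{n-1}$, $x\in F$, satisfy
\begin{equation}\label{eq:Wh}
|\xi_x-\xi_{\bar x}|+\frac{|\langle\xi_x,\bar x-x\rangle|}{|\bar x-x|}\le C\sigma(|\bar x-x|),\qquad x\ne\bar x\in F.
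\end{equation}
Then there is $\Psi\in C^1(\R^{n-1})$, whose gradient has modulus of continuity $C'\sigma$, such that $\Psi(x)=0$ and $\D\Psi(x)=\xi_x$ for all $x\in F$.
\end{theorem}

The theorem is usually stated for closed sets. This makes no difference, since $\xi$ extends continuously to $\overline F$ and \eqref{eq:Wh} persists there.

\section{Regularity of the regular set}\label{sec:reg}

We now prove Theorem~\ref{C} with $\gamma=\delta$. Since $\cR(U)$ does not depend on $\ka_0$, we take $\ka_0=2$ and $\ka=3/2$. Then $\delta$ depends only on $n,\al,M$.

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Step 1.} Let $x_0\in\cR(U)$. Choose $\rho\le\e_0$ with $\rho<R(x_0)$ and $N_{x_0}(\rho)<3/2+\e_0$. By continuity, these inequalities also hold at all $x\in\Gamma(U)$ near $x_0$. At such points $\ka(x)<2$ by \eqref{eq:e0} and Theorem~\ref{thm:Alm}, so $\ka(x)=3/2$ by Corollary~\ref{cor:gap}. Thus $F_\rho$ contains a relative neighborhood of $x_0$ in $\Gamma(U)$. In particular, $\cR(U)$ is relatively open.

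\medskip\noindent\emph{Step 2.} For $x\in F_\rho$, Theorem~\ref{thm:exp} gives $p_x(y)=\langle\xi_x,y\rangle_+^{3/2}$ with $C^{-1}\le|\xi_x|\le C$. Given $x,\bar x,z$ as in \eqref{eq:two}, put $\ell(y)=\langle\xi_x,y+z\rangle$ and $\bar\ell(y)=\langle\xi_{\bar x},y\rangle$. On the thin ball of radius $1/4$ centered at $\xi_{\bar x}/(2|\xi_{\bar x}|)$, we have $c\le\bar\ell\le C$ and $|\ell|\le C$. Therefore $|\ell-\bar\ell|\le C|\ell_+^{3/2}-\bar\ell^{3/2}|$ on that ball.

By \eqref{eq:two}, the coefficients of the affine function
\[
\ell(y)-\bar\ell(y)=\langle\xi_x-\xi_{\bar x},y\rangle+\langle\xi_x,z\rangle
\]
are thus at most $C\sigma(|\bar x-x|)$. This is \eqref{eq:Wh}. We obtain $\Psi\in C^{1,\delta}$ that vanishes on $F_\rho$ and has $\D\Psi(x_0)\ne0$.

\medskip\noindent\emph{Step 3.} By the implicit function theorem, $x_0$ has a neighborhood $\Omega$ in $\Pi$ with the following properties: $S=\Omega\cap\{\Psi=0\}$ is a $C^{1,\delta}$ graph, $\Gamma(U)\cap\Omega\subset S$, and $\Omega\setminus S$ has two components. Neither component meets $\Gamma(U)$, so on each of them either $U>0$ everywhere or $U\equiv0$.

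The function $U$ cannot vanish on both, because $x_0\in\Gamma(U)$. It cannot be positive on both, because $x_0$ would then be singular, contrary to Proposition~\ref{prop:sing}. So $U$ is positive on one side of $S$ and zero on the other. Hence $\Gamma(U)\cap\Omega=S$.
\end{proof}

\section{Singular points}

Let $\ka=2m<\ka_0$. For $x\in\Sigma_\ka(U)$, the function $p_x$ of Theorem~\ref{thm:exp} is a nonzero homogeneous polynomial of degree $\ka$ on $\Pi$. Let
\[
d_x=\dim\{\zeta\in\Pi:\langle\zeta,\D p_x\rangle\equiv0\}\le n-2,\qquad\Sigma^d_\ka(U)=\{x\in\Sigma_\ka(U):d_x=d\}.
\]

\begin{theorem}[Structure of the singular set]\label{thm:sing}
The set $\Sigma_\ka(U)$ is covered by countably many $(n-2)$-dimensional manifolds of class $C^{1,\log}$. For $d=0,\dots,n-2$, the set $\Sigma_\ka^d(U)$ is covered by countably many $d$-dimensional manifolds of class $C^{1,\log}$.
\end{theorem}

\begin{proof}
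The sets $F_{1/j}$, for integers $j\ge1/\e_0$, cover $\Sigma_\ka(U)$. So it suffices to consider one set $F_\rho$.

For a multi-index $\tau$ of length $\ka-1$, write $\pa^\tau p_x(y)=\langle\xi_x^\tau,y\rangle$. Then
\[
\pa^\tau\bigl[p_x(y+z)-p_{\bar x}(y)\bigr]=\langle\xi^\tau_x-\xi^\tau_{\bar x},y\rangle+\langle\xi_x^\tau,z\rangle .
\]
All norms on polynomials of degree at most $\ka$ are equivalent, so \eqref{eq:two} implies \eqref{eq:Wh} for $\xi^\tau$. Theorem~\ref{thm:Whitney} provides functions $\Psi^\tau$ with $\Psi^\tau=0$ and $\D\Psi^\tau=\xi^\tau$ on $F_\rho$.

The polynomial $\langle\zeta,\D p_x\rangle$ is homogeneous of degree $\ka-1$. It therefore vanishes identically if and only if $\langle\zeta,\xi_x^\tau\rangle=0$ for all $\tau$. Hence, at $x\in F_\rho\cap\Sigma_\ka^d(U)$, we can select $n-1-d\ge1$ of the functions $\Psi^\tau$ whose gradients are linearly independent. By the implicit function theorem, their common zero set near $x$ is a $d$-dimensional manifold, and the zero set of any one of them is an $(n-2)$-dimensional manifold. Both contain $F_\rho$ near $x$, and their tangent planes have modulus of continuity $C\sigma$. For each $d$, countably many such neighborhoods cover $F_\rho\cap\Sigma_\ka^d(U)$, which proves both assertions.
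\end{proof}

\begin{thebibliography}{CSV20b}

\bibitem[Anz83]{Anz83} G. Anzellotti, \emph{On the $C^{1,\alpha}$-regularity of $\omega$-minima of quadratic functionals}, Boll. Un. Mat. Ital. C (6) \textbf{2} (1983), 195--212.

\bibitem[AC04]{AC04} I. Athanasopoulos and L. A. Caffarelli, \emph{Optimal regularity of lower dimensional obstacle problems}, Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.

\bibitem[ACS08]{ACS08} I. Athanasopoulos, L. A. Caffarelli, and S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. \textbf{130} (2008), 485--498.

\bibitem[CV26]{CV26} M. Carducci and B. Velichkov, \emph{Uniqueness of one-phase cones with isolated singularity}, arXiv:2609.35175.

\bibitem[CSV20a]{CSV20a} M. Colombo, L. Spolaor, and B. Velichkov, \emph{Direct epiperimetric inequalities for the thin obstacle problem and applications}, Comm. Pure Appl. Math. \textbf{73} (2020), 384--420.

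\bibitem[CSV20b]{CSV20b} M. Colombo, L. Spolaor, and B. Velichkov, \emph{On the asymptotic behavior of the solutions to parabolic variational inequalities}, J. Reine Angew. Math. \textbf{768} (2020), 149--182.

\bibitem[DS11]{DS11} C. De Lellis and E. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no. 991.

\bibitem[FS16]{FS16} M. Focardi and E. Spadaro, \emph{An epiperimetric inequality for the thin obstacle problem}, Adv. Differential Equations \textbf{21} (2016), 153--200.

\bibitem[GP09]{GP09} N. Garofalo and A. Petrosyan, \emph{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009), 415--461.

\bibitem[GPS16]{GPS16} N. Garofalo, A. Petrosyan, and M. Smit Vega Garcia, \emph{An epiperimetric inequality approach to the regularity of the free boundary in the Signorini problem with variable coefficients}, J. Math. Pures Appl. \textbf{105} (2016), 745--787.

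\bibitem[Giu03]{Giu03} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[Gla58]{Gla58} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.

\bibitem[JP21]{JP21} S. Jeon and A. Petrosyan, \emph{Almost minimizers for the thin obstacle problem}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1905.11956.

\bibitem[JPS24]{JPS24} S. Jeon, A. Petrosyan, and M. Smit Vega Garcia, \emph{Almost minimizers for the thin obstacle problem with variable coefficients}, Interfaces Free Bound. \textbf{26} (2024), 321--380; arXiv:2007.07349.

\bibitem[PSU12]{PSU12} A. Petrosyan, H. Shahgholian, and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem[SY23]{SY23} O. Savin and H. Yu, \emph{Contact points with integer frequencies in the thin obstacle problem}, Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2103.04013.

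\bibitem[Shi20]{Shi20} W. Shi, \emph{An epiperimetric inequality approach to the parabolic Signorini problem}, Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:1810.11791.

\bibitem[Sim83]{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem[Ste70]{Ste70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[Wei99]{Wei99} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138} (1999), 23--50.

\end{thebibliography}

\end{document}
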